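\documentclass{llncs}
\usepackage{amsmath,amsfonts,hyperref}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\NL}{\ensuremath{\mathsf{NL}}}
\newcommand{\NC}{\ensuremath{\mathsf{NC}}}
\newcommand{\ACone}{\ensuremath{\mathsf{AC}^1}}

\begin{document}
\title{Shortest Odd Paths Without Blossoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
An odd path in an undirected graph is a simple path with an odd number of edges. Shortest odd paths can be found by weighted matching, but matching has no linear program of polynomial size and, for weights written in binary, no known efficient parallel algorithm. We show that the shortest odd path problem has both. In a graph with $n$ vertices and $m$ edges, the dominant of the odd paths between two vertices is the projection of an explicit linear program of size $O(mn)$. For arbitrary non-negative integer lengths a shortest odd path can be found deterministically in \ACone, and for unary lengths the decision problem is \NL-complete. These results extend to paths that must avoid a given label in a graph labeled by a finite group.
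\end{abstract}

\section{Introduction}

An \emph{odd path} between two vertices $s$ and $t$ of an undirected graph is a simple path from $s$ to $t$ with an odd number of edges. Given non-negative edge lengths, the \emph{shortest odd path problem} asks for an odd path of minimum total length. This paper concerns two questions about it: whether it can be written as a linear program of polynomial size, and whether it can be solved efficiently in parallel.

The problem has been applied to maximum cuts~\cite{GP} and to diverting traffic in planar networks~\cite{BDFS}. Its difficulty lies in the word ``simple''. A shortest odd \emph{walk} is an ordinary shortest path in the bipartite double cover of the graph, but such a walk may detour around an odd cycle and come back the way it went. Forbidding this makes the problem \NP-hard in directed graphs~\cite{LP}, and in undirected graphs that have negative edges but no negative cycles~\cite{SchSeb}. For undirected graphs with non-negative lengths, Edmonds reduced it to minimum weight perfect matching (see~\cite{GP}), and Derigs~\cite{Der} turned the reduction into a fast algorithm based on blossoms. More generally, one may label the edges by elements of a group and forbid one value for the product of the labels along the path. After a randomized pseudopolynomial algorithm by Kobayashi and Toyooka~\cite{KT}, Iwata and Yamaguchi~\cite{IY} solved this version in strongly polynomial time for every group, again by way of blossoms.

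The connection to matching does not answer either of our questions. The matching polytope is not the projection of any linear program of polynomial size~\cite{Rot}. Schrijver and Seymour~\cite{SS}, proving a conjecture of Cook and Seb\H{o}, described the dominant of the odd paths by linear inequalities, but their description has one inequality for each subgraph that contains $s$ and $t$ and has no odd path between them. Parallel matching algorithms such as those of~\cite{MVV,ST} need polynomially bounded weights. We know of no earlier linear program of subexponential size for shortest odd paths, and of no earlier \NC{} algorithm, even a randomized one, for lengths written in binary.

Our approach comes from the work of Eppstein, McCarthy, and Parrish on rooted cycle bases~\cite{EMP}. If a root edge $st$ is added to the graph, paths from $s$ to $t$ become cycles through the root. Those authors rank each edge by the length of its shortest such cycle, which Suurballe's algorithm~\cite{Suu} computes without regard to parity. They prove that when these cycles are taken in sorted order, each one that leaves the union of its predecessors (the \emph{ambit}) does so in a single ear. For us, the consequence is that the first cycle to reach an edge of the wrong parity reaches only one such edge, and so cannot have its parity changed back by another.

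\paragraph{New results.}
We answer both questions affirmatively. In the following, $n$ and $m$ are the numbers of vertices and edges.
\begin{itemize}
\item We begin with a formula: the length of a shortest odd path is the smallest rank of an edge whose endpoints have depths of equal parity in a shortest path forest grown from $s$ and $t$. It follows that a shortest odd path can be found deterministically in $\ACone\subseteq\NC^2$, for lengths written in binary.
\item Our main theorem gives a linear program with $O(mn)$ variables and constraints, all coefficients in $\{0,\pm1\}$, whose projection is exactly the dominant of the odd paths from $s$ to $t$. The program does not depend on the lengths. The ranks of the edges and vertices supply the certificate that it is exact.
\item In Appendix~\ref{sec:space} we prove that, for unary lengths, testing whether there is an odd path of at most a given length is \NL-complete.
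\end{itemize}
All three results hold for paths with a forbidden label in a finite group $\Gamma$, with the size of the linear program multiplied by $|\Gamma|$. They also apply to shortest even cycles, with one more factor of $m$ in the size of the program.

By contrast, a single parity constraint forces linear programs of exponential size for cuts~\cite{WW,BHKL} and for bipartite perfect matchings~\cite{JSY,NNZ}. We claim no improvement to the sequential running times of~\cite{Der,IY}. Besides the ambits of~\cite{EMP}, we borrow four ideas. Comparing edge labels with a shortest path tree is the starting point of Iwata and Yamaguchi~\cite{IY}. The quantity $\Delta$ of Section~\ref{sec:forks}, and the inequality we prove for it, are undirected vertex-disjoint versions of the labels and the update rule of Suurballe and Tarjan~\cite{SuuTar}. The use of one auxiliary system for each vertex resembles Martin's program for spanning trees~\cite{Mar}. Finally, our assignment of a base to each vertex was suggested by the subgraphs in the inequalities of~\cite{SS}, although we do not use their theorem.

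\section{Preliminaries}

Let $G=(V,E)$ be an undirected graph, with parallel edges allowed but no loops, and let $s\ne t$ be two of its vertices. We assume that $G$ is connected, as other components play no role. Each edge $e$ has a length $w(e)\ge 0$, and $w(P)$ denotes the total length of a path $P$. Paths are always simple. Each edge gives rise to two opposite \emph{arcs} $a$ and $\bar a$, of the same length as the edge; we write $a=uv$ when $a$ leads from $u$ to $v$.

A \emph{labeling} by a group $\Gamma$ assigns an element $\gamma(a)\in\Gamma$ to each arc, with $\gamma(\bar a)=\gamma(a)^{-1}$. The label of a path is the product of the labels of its arcs, in order. We fix a forbidden element $g\in\Gamma$, and call a path from $s$ to $t$ \emph{admissible} if its label is not $g$. Odd paths are the case in which $\Gamma$ has order two, every arc is labeled by its generator, and $g$ is the identity. Taking $g$ to be the generator instead gives even paths. In algorithms, $\Gamma$ is given by its multiplication table.

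The \emph{dominant} of a family of edge sets consists of the vectors in $\mathbb{R}^E$ that are coordinatewise at least some convex combination of the incidence vectors of the sets. Minimizing a non-negative linear function over the dominant is the same as minimizing it over the family. An \emph{extended formulation} of a polyhedron in $\mathbb{R}^E$ is a system of linear constraints, in the coordinates of $\mathbb{R}^E$ and additional variables, whose solutions project onto the polyhedron.

A \emph{flow} is a real-valued function on the arcs whose net outflow is zero at each vertex other than $s$ and $t$. Its \emph{value} is its net outflow at $s$, which is also its net inflow at $t$. We allow flows to have negative entries, so they form a vector space.

Let $d(v)$ be the distance from $v$ to the nearer of $s$ and $t$. Then $|d(u)-d(v)|$ is at most the length of any path from $u$ to $v$. A \emph{shortest path forest} $T$ is a spanning forest of two trees, with roots $s$ and $t$, in which the path from each vertex $v$ to its root has length $d(v)$. The vertices of this path, including $v$ itself, are the \emph{ancestors} of $v$. If $x$ is an ancestor of $v$, then $T[x,v]$ denotes the path in $T$ between them; its length is $d(v)-d(x)$.

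The \emph{rank} $\sigma(x)$ of a vertex or edge $x$ is the minimum length of a path from $s$ to $t$ that contains $x$, or $\infty$ if there is none. Labels play no part in this definition. In the language of~\cite{EMP}, with a root edge $st$ of length zero, $\sigma(x)$ is the length of the shortest rooted cycle through $x$, and $x$ enters the ambit when the sorted list of cycles reaches this length.

The class \ACone{} consists of the problems solvable by uniform circuits of polynomial size, logarithmic depth, and unbounded fan-in. The class \NL{} is nondeterministic logarithmic space.

\section{Admissible paths from rooted cycles}
\label{sec:formula}

Fix a shortest path forest $T$. Define $\pi(s)=1$ and $\pi(t)=g$, and let $\pi(v)=\pi(u)\gamma(uv)$ whenever $uv$ is an arc of $T$ directed away from a root. We call an edge $uv$ \emph{consistent} if $\pi(v)=\pi(u)\gamma(uv)$, and \emph{defective} otherwise. This does not depend on the direction of the edge, and every edge of $T$ is consistent. For odd paths, an edge is defective exactly when the numbers of edges from its two endpoints to their roots have the same parity.

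\begin{lemma}
\label{lem:labels}
A path from $s$ to $t$ with no defective edge is not admissible. A path from $s$ to $t$ with exactly one defective edge is admissible.
\end{lemma}

\begin{proof}
A path of consistent edges from $x$ to $y$ has label $\pi(x)^{-1}\pi(y)$, which is $g$ when $x=s$ and $y=t$. If instead $uv$ is the only defective arc on a path from $s$ to $t$, the label of the path is $\pi(u)\gamma(uv)\pi(v)^{-1}g$. This differs from $g$ because $\pi(u)\gamma(uv)\ne\pi(v)$.
\end{proof}

The next lemma is the form of the single-ear principle of~\cite{EMP} that we need. We prove it directly, because we must allow ties and edges of length zero.

\begin{lemma}
\label{lem:exchange}
Let $P$ be a path from $s$ to $t$ with at least two defective edges. Then some path from $s$ to $t$ is no longer than $P$ and has fewer defective edges than $P$, but still has at least one.
\end{lemma}

\begin{proof}
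Let $e$ and $f$ be two defective edges of $P$, in this order. Deleting them splits $P$ into three paths $L$, $M$, and $N$, with $s\in L$ and $t\in N$. Start at any vertex of $M$ and follow $T$ towards the root. Let $x$ be the first vertex reached that is in $L\cup N$; it exists because both roots are in $L\cup N$. Let $y$ be the last vertex of $M$ reached before $x$. Then no interior vertex of $T[x,y]$ is on $P$, so replacing the part of $P$ between $x$ and $y$ by $T[x,y]$ gives another path from $s$ to $t$.

The new part has length $d(y)-d(x)$, so it is no longer than the old part, and it has no defective edges. If $x\in L$ the replacement removes $e$ and keeps $f$, and if $x\in N$ it removes $f$ and keeps $e$.
\end{proof}

\begin{theorem}
\label{thm:formula}
For every shortest path forest, the minimum length of an admissible path equals the minimum rank of a defective edge. Here a minimum over an empty set is $\infty$.
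\end{theorem}

\begin{proof}
By Lemma~\ref{lem:labels} every admissible path contains a defective edge, and so is at least as long as the rank of that edge. Conversely, let $f$ be a defective edge of finite rank, and take a path from $s$ to $t$ through $f$ of length $\sigma(f)$. Repeated use of Lemma~\ref{lem:exchange} produces a path of length at most $\sigma(f)$ with exactly one defective edge, and this path is admissible by Lemma~\ref{lem:labels}.
\end{proof}

The ranks can all be computed independently of each other, so this formula leads directly to a parallel algorithm.

\begin{theorem}
\label{thm:parallel}
Given non-negative integer lengths written in binary, a shortest admissible path can be found, or shown not to exist, in \ACone.
\end{theorem}

\begin{proof}
Number the edges $e_1,\dots,e_m$ and replace each length $w(e_i)$ by $2^m w(e_i)+2^{i-1}$. The new lengths are positive. A shortest admissible path for them is also shortest for the old lengths, and the low-order $m$ bits of the length of any path list its edges.

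Compute a shortest path forest $T$, the elements $\pi(v)$, and the rank of every edge. Appendix~\ref{sec:ranks} shows how to do each of these in \ACone. Then find the minimum rank of a defective edge. By Theorem~\ref{thm:formula}, either it is infinite and there is no admissible path, or it is the length of a shortest admissible path, whose edges we read from its low-order bits.
\end{proof}

\section{A linear program of polynomial size}

Theorem~\ref{thm:formula} does not by itself give an extended formulation, because the set of defective edges depends on the lengths. Our program therefore keeps track of every possible value of $\pi$ at each single vertex. From now on $\Gamma$ is finite. The variables are a number $x_e$ for each edge, a function $y$ on the arcs, and a function $p^{z,h}$ on the arcs for each vertex $z$ and each $h\in\Gamma$. One should think of $y$ as a mixture of admissible paths, and of $p^{z,h}$ as the part of the mixture formed by the paths that arrive at $z$ with label $h$. The constraints are:
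\begin{enumerate}
\item $y$ is a flow of value one, and $x_e\ge y_a+y_{\bar a}$ for each edge $e$ with arcs $a$ and $\bar a$.
\item Each $p^{z,h}$ is a flow, and $0\le p^{z,h}_a\le y_a$ for each arc $a$.
\item $p^{s,1}=y$ and $p^{t,g}=0$.
\item For each arc $a=uv$ and each $h\in\Gamma$, we have $p^{u,h}_a=p^{v,h\gamma(a)}_a$.
\end{enumerate}
We call this system the \emph{path program}. It has $O(|\Gamma|mn)$ variables and constraints.

As an example, let $G$ be a path $s,c,t$ with a triangle attached at $c$. This graph has an odd walk from $s$ to $t$ but no odd path. Let $h$ be the generator of the group of order two. Constraints (3) and (4) force $p^{c,h}$ to agree with $y$ on the arcs between $s$ and $c$, and to vanish on the arcs between $c$ and $t$. No flow does both, so the program is infeasible, as it should be.

Our plan is to show that every admissible path gives a solution, and then that for any non-negative lengths no solution is cheaper than the best admissible path. For the second part we will combine the flows $p^{z,h}$ into one flow for each vertex, in such a way that the flows of adjacent vertices nearly agree on the edge between them while those of $s$ and $t$ are far apart.

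\begin{lemma}
\label{lem:sound}
The incidence vector $x$ of any admissible path $P$ extends to a solution of the path program.
\end{lemma}

\begin{proof}
Let $y$ be one on the arcs of $P$, directed from $s$ to $t$, and zero elsewhere. Let $p^{z,h}=y$ if $z$ is on $P$ and the part of $P$ from $s$ to $z$ has label $h$, and let $p^{z,h}=0$ otherwise. This is well defined because $P$ visits $z$ at most once. Constraints (1) and (2) are clear, and (3) holds because $P$ is admissible. In (4), both sides are zero unless $P$ uses the arc $a=uv$. If it does, then $P$ reaches $u$ with label $h$ exactly when it reaches $v$ with label $h\gamma(a)$.
\end{proof}

\subsection{Forks in the forest}
\label{sec:forks}

Fix non-negative lengths and a shortest path forest $T$, and define $\pi$ as in Section~\ref{sec:formula}. A path from $s$ to $t$ through a vertex $z$ has length at least $2d(z)$. We measure the excess by
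\[
\Delta(z)=\begin{cases}0&\text{if $z\in\{s,t\}$,}\\ \sigma(z)-2d(z)&\text{otherwise,}\end{cases}
\]
so that $0\le\Delta(z)\le\infty$. If the paths in $T$ to the two endpoints of an edge have already forked by the time one of them reaches $z$, then a rooted cycle through $z$ can be diverted to pass through that edge without increasing the excess.

\begin{lemma}
\label{lem:fork}
Let $e=uv$ be an edge, and let $z$ be an ancestor of $u$ but not of $v$. Then
\[
\sigma(e)\le\Delta(z)+d(u)+d(v)+w(e).
\]
\end{lemma}

\begin{proof}
It suffices to find two vertex-disjoint paths from $\{s,t\}$ to $\{u,v\}$, possibly with no edges, of total length at most $\Delta(z)+d(u)+d(v)$. Adding $e$ joins them into a path from $s$ to $t$. If $z$ is a root, then $u$ and $v$ are in different trees of $T$ and we may use their paths to the roots. So assume that $z$ is not a root and that $\sigma(z)$ is finite. Split a path of length $\sigma(z)$ through $z$ into a path $P_1$ from $s$ to $z$ and a path $P_2$ from $t$ to $z$. These two paths share only $z$.

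Let $B$ be the set of ancestors of $u$ that are not ancestors of $v$. It forms a path in $T$ that ends at $u$ and contains $z$. For $i=1,2$, let $c_i$ be the first vertex of $P_i$ in $B$, and let $P_i'$ be the part of $P_i$ up to $c_i$. Follow $T$ from $v$ towards its root, and let $x$ be the first vertex reached that is in $P_1'\cup P_2'$. It exists because $s\in P_1'$ and $t\in P_2'$. Being an ancestor of $v$, it is not in $B$, and so it is on only one of these two paths. Call that one $P_i'$ and the other $P_j'$.

Let $Q$ consist of the part of $P_i$ up to $x$ followed by $T[x,v]$, and let $R$ consist of $P_j'$ followed by $T[c_j,u]$. Both are paths, by the choices of $x$ and $c_j$. The path $Q$ avoids $B$, because $x$ precedes $c_i$ on $P_i$ and $T[x,v]$ consists of ancestors of $v$. It also avoids $P_j'$: its first part does because $P_1$ and $P_2$ meet only at $z\in B$, and its second part does by the choice of $x$. Since $R$ lies within $P_j'\cup B$, the paths $Q$ and $R$ are disjoint.

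The discarded part of $P_i$, from $x$ to $z$, has length at least $d(z)-d(x)$, and $T[x,v]$ has length $d(v)-d(x)$. Therefore $w(Q)\le w(P_i)-d(z)+d(v)$. In the same way $w(R)\le w(P_j)-d(z)+d(u)$. The sum of these bounds is $\Delta(z)+d(u)+d(v)$.
\end{proof}

\subsection{From ambits to flows}

Fix any solution of the path program, and any real number $\ell\ge 0$ such that every defective edge has rank at least $\ell$. For each vertex $z$ define the flow
\[
r^z=p^{z,\pi(z)}-\tfrac12 y.
\]
Constraints (2), (3), and (4) respectively show that:
\begin{itemize}
\item $|r^z_a|\le y_a/2$ for every vertex $z$ and arc $a$;
\item $r^s=y/2$ and $r^t=-y/2$; and
\item $r^u_a=r^v_a$ whenever $a=uv$ is an arc of a consistent edge.
\end{itemize}

For a real number $\tau\ge 0$, define the \emph{base} $\beta_\tau(v)$ of a vertex $v$ to be the ancestor $z$ nearest to $v$ with $\Delta(z)\le\tau$. It exists because the roots have $\Delta=0$. As $\tau$ increases the base moves down the forest, and it equals $v$ once $\tau\ge\Delta(v)$. We give each vertex the half-open interval $I_v=[0,\ell-2d(v))$, which may be empty, and the flow
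\[
q^v=\int_{I_v} r^{\beta_\tau(v)}\,\mathrm{d}\tau.
\]
The integrand takes finitely many values, so $q^v$ is just a linear combination of the flows of the ancestors of $v$. In particular $q^s=\ell y/2$ and $q^t=-\ell y/2$.

\begin{lemma}
\label{lem:edge}
If $e=uv$ is an edge and $a$ is either of its arcs, then $|q^u_a-q^v_a|\le w(e)\,y_a$.
\end{lemma}

\begin{proof}
Both integrands are at most $y_a/2$ in absolute value at $a$. It is therefore enough to cancel equal parts of the two integrals until the remaining parts of $I_u$ and $I_v$ have total length at most $2w(e)$.

We may assume that $d(u)\le d(v)$. Write $U=\ell-2d(u)$ and $W=\ell-2d(v)$ for the right endpoints of $I_u$ and $I_v$; then $0\le U-W\le 2w(e)$. Let $\theta$ be the minimum of $\Delta(z)$ over the vertices $z$ that are ancestors of exactly one of $u$ and $v$. There is at least one such vertex because $u\ne v$. For $\tau<\theta$, all candidates for the base of $u$ or of $v$ are common ancestors, so $\beta_\tau(u)=\beta_\tau(v)$.

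If $W\le\theta$, the whole integral over $I_v$ cancels the corresponding part of the integral over $I_u$. What remains of $I_u$ has length at most $U-W\le 2w(e)$, as required.

Otherwise $\theta<W\le U$. Put $\mu=\theta+d(u)+d(v)+w(e)$; Lemma~\ref{lem:fork} shows that $\sigma(e)\le\mu$. Canceling the two integrals over $[0,\theta)$ leaves the intervals $[\theta,U)$ and $[\theta,W)$, whose total length is
\[
U+W-2\theta=2w(e)+2(\ell-\mu).
\]
If $\mu\ge\ell$ we are done. If $\mu<\ell$, then $\sigma(e)<\ell$, so $e$ is consistent and $r^u_a=r^v_a$. Consider the interval $[\mu-2d(u),U)$, of length $\ell-\mu$. Its left endpoint is at least $\theta$, because $d(u)\le d(v)+w(e)$. That endpoint is also at least $\Delta(u)$: this is trivial when $u$ is a root, and otherwise follows from $\sigma(u)\le\sigma(e)\le\mu$. So this interval has not yet been canceled, and on it the base of $u$ is $u$ itself. For the same reasons, the interval $[\mu-2d(v),W)$ has length $\ell-\mu$, has not been canceled, and on it the base of $v$ is $v$. The integrals over these two intervals are $(\ell-\mu)r^u_a$ and $(\ell-\mu)r^v_a$. They cancel, leaving total length exactly $2w(e)$.
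\end{proof}

\subsection{No cheating}

Adding up the differences bounded by Lemma~\ref{lem:edge} now gives the lower bound that we need.

\begin{lemma}
\label{lem:lower}
If every defective edge has rank at least $\ell\ge 0$, then every solution of the path program satisfies $\sum_e w(e)x_e\ge\ell$.
\end{lemma}

\begin{proof}
Consider the sum of $q^u_a-q^v_a$ over all arcs $a=uv$. Grouping its terms by their superscripts, it equals the sum over all vertices $v$ of the net outflow of $q^v$ at $v$. Since each $q^v$ is a flow, only $s$ and $t$ contribute. The net outflow of $q^s=\ell y/2$ at $s$ is $\ell/2$, and the net outflow of $q^t=-\ell y/2$ at $t$ is also $\ell/2$. Hence, by Lemma~\ref{lem:edge} and constraint (1),
\[
\ell=\sum_{a=uv}\bigl(q^u_a-q^v_a\bigr)\le\sum_a w(a)\,y_a\le\sum_e w(e)\,x_e.
\]
\end{proof}

\begin{theorem}
\label{thm:main}
For every graph labeled by a finite group $\Gamma$, the path program is an extended formulation of the dominant of the admissible paths. In particular, the dominants of the odd paths and of the even paths between two vertices have extended formulations of size $O(mn)$.
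\end{theorem}

\begin{proof}
Let $D$ be the dominant, and let $X$ be the projection of the solutions of the path program onto the variables $x$. The set $X$ is convex and is closed under increasing any coordinate, so Lemma~\ref{lem:sound} gives $D\subseteq X$.

If there is no admissible path, give every edge length zero. By Theorem~\ref{thm:formula} all defective edges have infinite rank, and Lemma~\ref{lem:lower} with $\ell=1$ shows that $X$ is empty, as is $D$.

Otherwise $D$ is a nonempty polyhedron. Suppose that some $x\in X$ is not in $D$. Then there is a vector $w$ for which $w\cdot x$ is less than the minimum $\ell$ of $w$ over $D$. Because $D$ is closed under increasing any coordinate, $w$ is non-negative, and $\ell$ is the length of a shortest admissible path for the lengths $w$. By Theorem~\ref{thm:formula}, for any shortest path forest for these lengths, every defective edge has rank at least $\ell$. Lemma~\ref{lem:lower} then gives $w\cdot x\ge\ell$, a contradiction.
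\end{proof}

\begin{corollary}
The dominant of the even cycles of a graph has an extended formulation of size $O(m^2n)$, and a shortest even cycle for non-negative binary lengths can be found in \ACone.
\end{corollary}

\begin{proof}
An even cycle through an edge $e=uv$ consists of $e$ and an odd path from $u$ to $v$ in $G-e$. For the algorithm, apply Theorem~\ref{thm:parallel} to all choices of $e$ in parallel. For the formulation, Theorem~\ref{thm:main} describes the dominant of the even cycles through each edge in size $O(mn)$, and we need the convex hull of the union of those that are nonempty. By a theorem of Balas~\cite{Bal}, the convex hull of $k$ nonempty polyhedra with a common recession cone has an extended formulation with $O(k)$ more inequalities than the total number in given formulations of the $k$ polyhedra.
\end{proof}

{\raggedright
}

\newpage
\appendix

\section{Computing ranks in parallel}
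\label{sec:ranks}

Here we supply the subroutines for Theorem~\ref{thm:parallel}. The methods are standard. We assume, as in that proof, that the lengths are positive integers.

In a directed graph with $N$ vertices and no negative cycles, all distances can be computed by squaring the matrix of lengths $\lceil\log_2N\rceil$ times in the $(\min,+)$ semiring. Each squaring uses only sums of two binary numbers and minima of polynomially many, so it has circuits of constant depth and polynomial size. Thus distances can be computed in \ACone, even when some lengths are negative.

If every cycle has positive length, we obtain a shortest path forest from a given set of sources by letting each other reachable vertex choose its first incoming arc that is tight for the distances from those sources. Pointer jumping, in logarithmically many rounds of constant depth, then lists the path to each vertex and multiplies the labels along it. This computes $T$ and $\pi$.

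To compute the rank of an edge $f=uv$, form the following network, with all capacities equal to one:
\begin{itemize}
\item Each vertex $z$ of $G$ becomes an arc of length zero from $z^-$ to $z^+$.
\item Each arc $xy$ of $G-f$ becomes an arc of the same length from $x^+$ to $y^-$.
\item A new source has arcs of length zero to $u^-$ and $v^-$, and a new sink has arcs of length zero from $s^+$ and $t^+$.
\end{itemize}
A cheapest way to send two units from the source to the sink corresponds to a shortest pair of vertex-disjoint paths from $\{u,v\}$ to $\{s,t\}$, so its cost is $\sigma(f)-w(f)$. Suurballe's algorithm~\cite{Suu} computes this cost in two steps. It first finds a shortest path from the source to the sink, and reverses the arcs of this path while negating their lengths. The resulting graph has no negative cycles, and the cost is the length of the first path plus the distance from the source to the sink in this graph. If either path does not exist, the rank is infinite.

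Every cycle of the original network has positive length, so both steps can be performed in \ACone{} as above, for all edges $f$ simultaneously.

\section{Logarithmic space}
\label{sec:space}

When the lengths are small, Theorem~\ref{thm:formula} determines the complexity of the problem exactly.

\begin{theorem}
Given a labeled graph with non-negative integer lengths written in unary, and an integer $k$, it is \NL-complete to determine whether there is an admissible path of length at most $k$. It remains \NL-complete for odd paths with all lengths equal to one.
\end{theorem}

\begin{proof}
By the Immerman--Szelepcs\'enyi theorem~\cite{Imm,Sze}, a language decided in logarithmic space with an \NL{} oracle is itself in \NL. The functions of polynomial output length computable in this way are closed under composition. So for membership it is enough to carry out each of the constantly many stages of our algorithm in logarithmic space with such an oracle.

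First make the lengths positive by replacing each $w(e)$ by $nw(e)+1$ and $k$ by $nk+n-1$. A path has fewer than $n$ edges, so this does not change the answer. In a directed graph with $N$ vertices, unary lengths of either sign, and no negative cycles, we can test in \NL{} whether a distance is at most a given bound, by guessing a walk of at most $N$ arcs. Using this oracle we can compute distances, and then the first tight arc into each vertex. Following these arcs gives $T$ and $\pi$, and also the first path in each network of Appendix~\ref{sec:ranks}. One more distance computation in each modified network gives the ranks. By Theorem~\ref{thm:formula}, we accept exactly when some defective edge has rank at most $k$.

For hardness we reduce from the problem of whether a vertex $b$ is reachable from a vertex $a$ in a directed graph with $N$ vertices. Choose an odd $k\in\{N,N+1\}$. Form an undirected graph with vertices $(v,i)$ for $0\le i\le k$, joining $(u,i)$ to $(v,i+1)$ whenever $u=v$ or there is an arc from $u$ to $v$. A path of at most $k$ edges from $s=(a,0)$ to $t=(b,k)$ must increase the second coordinate at every step, so it has exactly $k$ edges and is odd. Such a path exists if and only if $b$ is reachable from $a$.
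\end{proof}

\end{document}
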